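\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ddc}{dd^c}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lov}{\operatorname{lov}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}

\title[]{Finiteness of dynamical degrees and entropy\\ on non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a dominant meromorphic self-map of an arbitrary compact complex manifold of dimension $k$. We prove that its dynamical degrees of order at most $2$ or at least $k-2$ are finite. Hence its algebraic entropy is finite up to dimension five. We also prove that its topological entropy is finite up to dimension four. In every dimension, we bound the entropy of all invariant measures satisfying a weak integrability condition. The main tool is a mass estimate for strict transforms, which holds in bidegree at most $(2,2)$ on every compact complex manifold and fails in general.
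\end{abstract}

\maketitle

\noindent
{\bf Classification AMS 2010}: 32U40, 32H50, 37F05.

\tableofcontents

\section{Introduction}

One of the first questions about a dynamical system is whether its complexity grows at most exponentially. For a holomorphic self-map of a compact manifold this is clear, because the differential is bounded. For meromorphic maps the known arguments rely on K\"ahler classes or on ample line bundles. The aim of this paper is to dispense with them.

Let $(X,\omega)$ be a compact Hermitian manifold of dimension $k$. Let $f$ be a dominant meromorphic self-map of $X$, with indeterminacy set $I$. Its \emph{dynamical degrees} and its \emph{algebraic entropy} are
$$d_q(f):=\limsup_{n\to\infty}\Big(\int_X (f^n)^*\omega^q\wedge\omega^{k-q}\Big)^{1/n},\qquad h_a(f):=\max_{0\le q\le k}\log d_q(f).$$
Its \emph{topological entropy} $h_t(f)$ is defined by Bowen's formula, using the $(n,\epsilon)$-separated orbits which avoid $I$.

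When $X$ is K\"ahler, Dinh and Sibony \cite{DS04,DS05} proved that all these numbers are finite, following work of Gromov \cite{Gromov} and Russakovskii--Shiffman \cite{RS}. Vu \cite[Th.~1.2]{Vu} obtained the same conclusion for all compact complex surfaces, using the fact that every surface has a $\ddc$-closed metric. He left open whether the $d_q(f)$ are finite on a general manifold of dimension $k>2$. Our first main result answers this question in dimensions $3$, $4$ and $5$.

\begin{theorem}\label{th1}
Let $f$ be a dominant meromorphic self-map of a compact complex manifold $X$ of dimension $k$.

$(i)$ If $q\le 2$ or $q\ge k-2$, then $d_q(f)<\infty$. In particular, $h_a(f)<\infty$ when $k\le5$.

$(ii)$ If $k\le 4$, then $h_t(f)<\infty$.

\noindent
In both cases, one finite bound is valid for all the maps which are bimeromorphically conjugate to $f$.
\end{theorem}

The degrees $d_1$ and $d_{k-1}$ can be bounded by a short argument with a Gauduchon metric, and we claim no novelty there. The new points are the degrees $d_2$ and $d_{k-2}$, and the entropy of maps of threefolds and fourfolds.

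Our second main result has no restriction on the dimension.

\begin{theorem}\label{th2}
Let $f$ be a dominant meromorphic self-map of a compact complex manifold. There is a constant $\Lambda<\infty$ such that $h_\mu(f)\le\Lambda$ for every invariant probability measure $\mu$ which gives no mass to $I$ and satisfies
\begin{equation}\label{loglog}
\int\log^+\big|\log\dist(\cdot,I)\big|\,d\mu<\infty .
\end{equation}
\end{theorem}

Condition \eqref{loglog} is void if $I$ is empty. It is much weaker than the integrability of $\log\dist(\cdot,I)$, which is the usual hypothesis in the ergodic theory of meromorphic maps, see \cite{DT,DTV}.

The proof of Theorem \ref{th1} rests on an estimate for strict transforms. Such estimates fail locally, by an example of M\'eo \cite{Meo}. They hold under K\"ahler-type hypotheses, see \cite{AB,DS18}, and Vu \cite[Th.~2.6]{Vu} proved one under the assumption that several powers of a metric are $\ddc$-closed along the center. We show that in low bidegree no assumption is needed, and that in general some assumption is.

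\begin{theorem}\label{th3}
Let $\widehat X\to X$ be the blowup of a compact complex manifold along a submanifold $V$. For a closed positive current $S$ on $X$, let $\widehat S$ be the lift of $S|_{X\setminus V}$.

$(i)$ If $S$ has bidegree $(q,q)$ with $q\le2$, then $\|\widehat S\|\le C\|S\|$, where $C$ is independent of $S$.

$(ii)$ There are $X,V,S$, with $\dim X=7$, such that $\widehat S$ has infinite mass.
\end{theorem}

Thus Hypothesis (H) of \cite{Vu}, under which densities of currents are constructed there, can fail on a compact manifold.

We now describe the method. In \cite{Vu} the graphs of the iterates are studied in products of $X$, whose metrics have no usable closedness property in higher dimension. We do not estimate strict transforms in products. Instead, we dominate the whole past of the orbits by one $(1,1)$-form, which differs from the metric \emph{at the present time} by a closed form. Then we move the present forward, one blowup at a time. Each error term contains only the torsion of the present metric, and its weight is unbounded only along the present center. So it suffices to adapt the metric to that center, and we may change the metric at every blowup. Gauduchon's theorem provides what is needed in the range of Theorem \ref{th1}.

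The integration by parts in Section \ref{sec2} refines that of \cite[Th.~2.6]{Vu}. Dominating pull-backs by a single $(1,1)$-class is also the principle of Dang's algebraic proof \cite{Dang}. Masses of the forms $(\omega+\ddc u)^k$ on Hermitian manifolds are studied in \cite{DK,GL}. A bound for them which is uniform in $u$ would give finiteness at once, but we do not assume one.

We do not settle the question in full. The finiteness of $d_q(f)$ for $3\le q\le k-3$ remains open, and so does that of $h_t(f)$ for $k\ge5$. We make no claim about the inequality $h_t\le h_a$, the bimeromorphic invariance of $h_a$, or the number of periodic points.

Section \ref{sec2} contains the estimate for one blowup and the proof of Theorem \ref{th3}. In Section \ref{sec3} the estimate is extended to generically finite maps. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{sec4}.

\section{Strict transforms}\label{sec2}

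All manifolds are connected, and $\ddc=\frac i\pi\partial\overline\partial$. Positive currents are understood in the strong sense. For real $(r,r)$-forms, $\gamma\le\gamma'$ means that $\gamma'-\gamma$ is non-negative on every complex $r$-plane. This relation is preserved by holomorphic pull-backs and by multiplication with semi-positive $(1,1)$-forms.

Let $(X,\omega)$ be a compact Hermitian manifold of dimension $k$. The letter $Z$ always denotes a compact complex manifold of dimension $k$ with a surjective holomorphic map onto $X$. We use the same symbol for a form and for its pull-back to $Z$. Replacing $Z$ by a smooth modification changes none of the integrals below. We do so without mention whenever a meromorphic map on $Z$ has to be holomorphic.

\begin{definition}
A smooth real $(1,1)$-form $A$ on $Z$ is \emph{attached to $\omega$} if $A\ge0$ and $A-\omega$ is closed. For $0\le q\le k$ and a semi-positive $(1,1)$-form $\beta$ on $Z$, put
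$$N_q(A,\beta):=\int_Z(A+\beta)^q\wedge\beta^{k-q}=\sum_{i=0}^q\binom qi\int_ZA^i\wedge\beta^{k-i}.$$
\end{definition}

This number increases with $A$, $\beta$ and $q$. Multiplying $A$ or $\beta$ by a constant $t\geq 1$ multiplies it by at most $t^k$. \emph{In this section and the next one, the constants, including those implicit in $\lesssim$, depend neither on $Z$ nor on $A$.}

We begin with a Hermitian form of the Chern--Levine--Nirenberg inequality, compare \cite{DK}.

\begin{lemma}\label{cln}
Let $M\ge1$. Let $\alpha_1,\dots,\alpha_{k-1}$ be smooth real $(1,1)$-forms on $Z$ such that $\alpha_i\ge\omega/M$ and $\alpha_i-a_i\omega$ is closed, for some constants $|a_i|\le M$. Put $\Psi:=\alpha_1\wedge\dots\wedge\alpha_{k-1}$. Then every smooth function $u$ on $Z$ satisfies
$$\Big|\int_Z\ddc u\wedge\Psi\Big|\le C\|u\|_\infty\int_Z\omega\wedge\Psi,$$
where $C$ depends only on $X,\omega,M$.
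\end{lemma}

\proof The form $\ddc\Psi$ is a linear combination, with bounded coefficients, of
$$\ddc\omega\wedge\bigwedge_{j\ne i}\alpha_j\qquad\text{and}\qquad d\omega\wedge d^c\omega\wedge\bigwedge_{j\ne i,i'}\alpha_j.$$
On $X$ we have $\pm\ddc\omega\lesssim\omega^2$ and $\pm d\omega\wedge d^c\omega\lesssim\omega^3$. Since $\omega\le M\alpha_i$, it follows that $\pm\ddc\Psi\le C\omega\wedge\Psi$. We conclude by Stokes' theorem.
\endproof

Let $V\subset X$ be a submanifold of dimension $l$ and codimension $c=k-l\ge2$. Let $\sigma:\widehat X\to X$ be the blowup along $V$. Cover $X$ by finitely many charts $U_i$. If $U_i$ meets $V$, let $w_i:U_i\to\C^c$ be a holomorphic submersion with zero set $V\cap U_i$. Otherwise put $w_i:=1$. With a partition of unity $(\chi_i)$, define
$$\rho:=\Big(\sum\chi_i|w_i|^2\Big)^{1/2},\qquad \rho_\epsilon:=(\rho^2+\epsilon^2)^{1/2}\quad(0<\epsilon\le1).$$
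Then $\rho$ is comparable to $\dist(\cdot,V)$. Near a point of $V$, take coordinates $(z,w)$ with $V=\{w=0\}$. There, each $w_i$ is the product of $w$ by an invertible holomorphic matrix. Hence $\rho=\|w\|_H$ for a smooth Hermitian metric $H$ on the trivial bundle of rank $c$.

Consequently $\ddc\log\rho$ extends from $X\setminus V$ to a smooth closed form on $\widehat X$, which is positive on the kernel of $d\sigma$. So for every small constant $a>0$,
\begin{equation}\label{hatomega}
\widehat\omega:=\omega+a\,\ddc\log\rho
\end{equation}
is a Hermitian metric on $\widehat X$. We also consider the following smooth forms on $X$:
$$\omega_\epsilon:=\omega+a\,\ddc\log\rho_\epsilon,\qquad\tilde\omega_\epsilon:=\omega+a\,\ddc\rho_\epsilon.$$

\begin{lemma}\label{pointwise}
If $a$ is small enough, then $\omega_\epsilon\ge\omega/2$ and $\tilde\omega_\epsilon\ge\omega/2$ for all $\epsilon$. Moreover, let $\gamma$ be a smooth real $(r+1,r+1)$-form on $X$ whose pull-back to $V$ is zero. Then, uniformly in $\epsilon$,
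$$\pm(\log\rho_\epsilon)\,\gamma\lesssim\tilde\omega_\epsilon\wedge\omega^r.$$
\end{lemma}

\proof Both assertions are clear away from $V$. Near a point of $V$, we have $\rho_\epsilon=\|s\|$, where $s=(w,\epsilon)$ is a holomorphic section of the trivial bundle with metric $H\oplus1$. Let $D$ be the Chern connection and $\xi$ a unit tangent vector. Then
$$\partial\overline\partial\|s\|^2(\xi,\overline\xi)=\|D_\xi s\|^2+O(\|s\|^2),\qquad\big|\partial_\xi\|s\|^2\big|\le\|D_\xi s\|\,\|s\|.$$
Therefore
$$\partial\overline\partial\log\rho_\epsilon(\xi,\overline\xi)\ge-C,\qquad\partial\overline\partial\rho_\epsilon(\xi,\overline\xi)\ge\frac{\|D_\xi s\|^2}{4\rho_\epsilon}-C.$$
This gives the first assertion. Since $|dw(\xi)|^2\lesssim\|D_\xi s\|^2+|w|^2$, it also gives
\begin{equation}\label{normal}
1+\rho_\epsilon^{-1}|dw(\xi)|^2\lesssim|\xi|^2_{\tilde\omega_\epsilon}.
\end{equation}

Let $(\xi_0,\dots,\xi_r)$ be an $\omega$-orthonormal basis of a complex $(r+1)$-plane, and put $t:=\sum|dw(\xi_j)|^2$. The coefficients of the monomials of $\gamma$ which involve neither $dw$ nor $d\overline w$ vanish on $V$. So the value of $\gamma$ on this plane is bounded in modulus by a constant times
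$$|w|+\sqrt t\lesssim\rho_\epsilon^{1/2}+t\rho_\epsilon^{-1/2}.$$
As $|\log\rho_\epsilon|\lesssim\rho_\epsilon^{-1/2}$, the value of $(\log\rho_\epsilon)\gamma$ is $O(1+t/\rho_\epsilon)$. The value of $\tilde\omega_\epsilon\wedge\omega^r$ is a fixed multiple of $\sum|\xi_j|^2_{\tilde\omega_\epsilon}$, so \eqref{normal} completes the proof.
\endproof

Consider the following condition on $\omega$:
\begin{equation}\label{Gq}
\ddc(\omega|_V)^r=0\quad\text{for every integer } r\ge\max(1,\,l+1-q).
\end{equation}
The equation is automatic for $r\ge l$. By Gauduchon's theorem \cite{Gauduchon}, every compact complex manifold of dimension $l\geq 2$ has a Hermitian metric satisfying it for $r=l-1$. A metric on $V$ extends to $X$. Therefore \emph{if $q\le2$ or $l\le2$, some Hermitian metric on $X$ satisfies \eqref{Gq}, and so do its positive multiples.}

\begin{proposition}\label{blowup}
Assume \eqref{Gq}. Then for every $Z$ mapping onto $\widehat X$ and every form $A$ on $Z$ attached to $\omega$,
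$$N_q(A,\widehat\omega)\lesssim N_q(A,\omega).$$
\end{proposition}

\proof Put $B:=A+\omega$ and $m:=k-q$. It is enough to prove that
\begin{equation}\label{goal}
\int_ZB^q\wedge\widehat\omega^m\lesssim\int_ZB^q\wedge\omega^m.
\end{equation}
Indeed, \eqref{Gq} remains true when $q$ is replaced by any $i\le q$, and then \eqref{goal} gives $\int A^i\wedge\widehat\omega^{k-i}\lesssim N_i(A,\omega)\le N_q(A,\omega)$.

For $0\le b\le m$, put
$$J_b:=\int_ZB^q\wedge\omega_\epsilon^b\wedge\omega^{m-b}.$$
We claim that $J_{b+1}\lesssim J_b$, uniformly in $\epsilon$, whenever $b+1\le\min(m,c-1)$. Let $\Psi:=B^q\wedge\omega_\epsilon^b\wedge\omega^{m-b-1}$. By Stokes' theorem,
$$J_{b+1}-J_b=a\int_Z(\log\rho_\epsilon)\,\ddc\Psi.$$
The forms $\theta:=B-2\omega$ and $\theta_\epsilon:=\omega_\epsilon-\omega$ are closed. Expanding $\Psi$ in terms of $\theta,\theta_\epsilon,\omega$, we see that $\ddc\Psi$ is a linear combination, with universal coefficients, of the forms
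$$\theta^i\wedge\theta_\epsilon^e\wedge\ddc\omega^r,\qquad i\le q,\quad e\le b,\quad r=k-1-i-e.$$
Since $e\le c-2$, we have
$$r\ge k-1-q-(c-2)=l+1-q.$$
So by \eqref{Gq}, the pull-back of $\ddc\omega^r$ to $V$ vanishes, and Lemma \ref{pointwise} applies to it.

Now expand $\theta^i\wedge\theta_\epsilon^e$ back in terms of the semi-positive forms $B,\omega_\epsilon,\omega$. We obtain
$$\pm(\log\rho_\epsilon)\,\ddc\Psi\lesssim\sum_{i\le q,\ e\le b}\tilde\omega_\epsilon\wedge B^i\wedge\omega_\epsilon^e\wedge\omega^{k-1-i-e}\lesssim\tilde\omega_\epsilon\wedge\Psi,$$
because $\omega\le B$ and $\omega\le2\omega_\epsilon$. The potential $a\rho_\epsilon$ of $\tilde\omega_\epsilon$ is bounded uniformly in $\epsilon$. So Lemma \ref{cln} gives $\int\tilde\omega_\epsilon\wedge\Psi\lesssim\int\omega\wedge\Psi=J_b$. The claim follows.

Put $b:=\min(m,c-1)$. The forms $\omega_\epsilon$ converge to $\widehat\omega$ locally uniformly outside $V$, and the preimage of $V$ in $Z$ has zero volume. By the claim and Fatou's lemma,
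\begin{equation}\label{fatou}
\int_ZB^q\wedge\widehat\omega^b\wedge\omega^{m-b}\lesssim\int_ZB^q\wedge\omega^m.
\end{equation}
If $m\le c-1$, this is \eqref{goal}.

Assume that $m\ge c$. The kernel of $d\sigma$ has dimension at most $c-1$ at every point. By compactness, the sum of any $c$ eigenvalues of $\omega$ with respect to $\widehat\omega$ is bounded from below by a positive constant on $\widehat X$. Simultaneous diagonalization then gives $\widehat\omega^c\lesssim\omega\wedge\widehat\omega^{c-1}$. Hence $\widehat\omega^m\lesssim\widehat\omega^{c-1}\wedge\omega^{m-c+1}$, and \eqref{goal} follows again from \eqref{fatou}.
\endproof

\begin{proof}[Proof of Theorem \ref{th3}]
$(i)$ Choose $\omega$ satisfying \eqref{Gq}. Repeat the proof of \eqref{goal} on $X$, with $S$ in place of $B^q$. Since $S$ is closed, $\ddc\Psi$ is now a combination of the currents $S\wedge\theta_\epsilon^e\wedge\ddc\omega^r$ with $e\le b$ and $r=k-1-q-e\ge l+1-q$. The proof of Lemma \ref{cln} is unchanged in the presence of the closed factor $S$. We get $\int_{X\setminus V}S\wedge\widehat\omega^{k-q}\lesssim\|S\|$.

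$(ii)$ Write the points of $\P^5$ as $[z:z']$ with $z,z'\in\C^3$. Let $M$ be the quotient of the open set $\{z\ne0,\ z'\ne0\}$ by the group generated by $[z:z']\mapsto[z:2z']$. This is a compact manifold. Put
$$u:=\log\frac{\|z'\|}{\|z\|},\qquad\alpha:=\ddc\log\|z\|,\qquad\alpha':=\ddc\log\|z'\|.$$
The form $\alpha+\alpha'+du\wedge d^cu$ descends to a Hermitian metric on $M$. Take $X:=M\times\P^2$ and $V:=M\times\{[1:0:0]\}$. Let $\beta$ be the Fubini--Study form of the second factor.

For $m\ge1$, let $\Sigma_m\subset X$ be the image of the embedding of $\P^2$ given by
$$[z_0:z_1:z_2]\longmapsto\big([z_0:z_1:z_2:e^{-m^2}z_0:z_1:z_2],\ [z_0^m:z_1^m:z_2^m]\big).$$
We compute on this $\P^2$, with $w:=(z_1/z_0,z_2/z_0)$. The closed forms $\alpha,\alpha',\beta$ have degrees $1,1,m$, and
$$u=\frac12\log\frac{e^{-2m^2}+|w|^2}{1+|w|^2}\in[-m^2,0],\qquad\ddc u=\alpha'-\alpha.$$
With $\eta:=\alpha+\alpha'+\beta$, Stokes' theorem gives
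$$\vol(\Sigma_m)\lesssim\int\eta^2+\int du\wedge d^cu\wedge\eta\le(m+2)^2+\int|u|\,\alpha'\wedge\eta.$$
On $\{|w|\le1/2\}$ we have $\beta\lesssim\alpha$ uniformly in $m$. On the complement, $u$ is uniformly bounded. Hence $\vol(\Sigma_m)\lesssim m^2$.

The blowup $\widehat X$ maps holomorphically to $\P^1$, and on the strict transform $\widehat\Sigma_m$ this map is $[w_1^m:w_2^m]$. The pull-back $\beta'$ of the Fubini--Study form of $\P^1$ is an average, of total mass $m$, of the lines through $w=0$. On each of these lines the integral of $du\wedge d^cu$ is $\gtrsim m^2$, because the derivative of $u$ with respect to $\log|w|$ is bounded from below on $\{e^{-m^2}\le|w|\le1/2\}$. Therefore
$$\vol(\widehat\Sigma_m)\gtrsim\int du\wedge d^cu\wedge\beta'\gtrsim m^3.$$
So the closed positive current $S:=\sum_{j\ge1}j^{-6}[\Sigma_{j^2}]$ has finite mass, while $\widehat S$ has infinite mass.
\end{proof}

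\section{Generically finite maps}\label{sec3}

In this section we assume that
\begin{equation}\label{range}
q\le2\qquad\text{or}\qquad k\le4.
\end{equation}
In the second case, submanifolds of codimension at least $2$ have dimension at most $2$. So in both cases \eqref{Gq} can be arranged along any center of blowup.

We use Hironaka's flattening theorem \cite{Hironaka}, combined with the principalization of ideals \cite{BM}, in the following form. Let $g:Y\to X$ be a surjective holomorphic map between compact complex manifolds of dimension $k$. Then there is a finite sequence
$$X_s\to\dots\to X_1\to X_0=X$$
of blowups along submanifolds $V_j\subset X_j$ of codimension at least $2$, such that the graph $Y'\subset Y\times X_s$ of the induced meromorphic map $Y\dashrightarrow X_s$ is finite over $X_s$.

\begin{proposition}\label{genfinite}
Let $g:Y\to X$ be as above. Let $\beta$ and $\omega$ be Hermitian metrics on $Y$ and $X$.

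$(i)$ On some smooth modification of $Y$, there is a smooth closed real $(1,1)$-form $\theta$ such that $\beta\lesssim\omega+\theta$.

$(ii)$ For every $Z$ mapping onto $Y$ and every form $A$ on $Z$ attached to $\omega$, we have $N_q(A,\beta)\lesssim N_q(A,\omega)$.
\end{proposition}

\proof We first show that for every Hermitian metric $\eta$ on $X_s$, there are a constant $C$ and a smooth function $\psi$ on $Y\times X_s$ such that
\begin{equation}\label{relative}
\beta+\eta\le C\eta+\ddc\psi\quad\text{at every point of }Y'.
\end{equation}
The fiber of $Y'$ over a point of $X_s$ is a finite subset of $Y$. So there is a smooth function on $Y$ whose $\ddc$ is at least $2\beta$ near this subset, hence also on the nearby fibers. By compactness, we get a finite open cover $(U_i)$ of $X_s$ and smooth functions $\varphi_i$ on $Y$ such that $\ddc\varphi_i\ge2\beta$ on the fibers over $U_i$. Let $(\chi_i)$ be a partition of unity subordinate to this cover, and put
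$$\psi(y,x):=\sum\chi_i(x)\varphi_i(y).$$
At a point of $Y'$, the part of $\ddc\psi$ in the variable $y$ is at least $2\beta$. By the Cauchy--Schwarz inequality, the other parts are bounded from below by $-\beta-C'\eta$ for some constant $C'$. This proves \eqref{relative}.

$(i)$ Applying \eqref{hatomega} at each blowup, we find a smooth closed form $\theta_s$ on $X_s$ such that $\eta:=\omega+\theta_s$ is a Hermitian metric. On a desingularization of $Y'$, the form $\theta:=\theta_s+C^{-1}\ddc\psi$ has the required property.

$(ii)$ Choose Hermitian metrics $\eta_j$ on $X_j$ such that $\eta_j$ satisfies \eqref{Gq} along $V_j$ for $j<s$. After multiplying them by constants, we can assume that $\omega\le\eta_0\le\dots\le\eta_s$. The form
$$A_j:=A+\eta_j-\omega$$
is attached to $\eta_j$ and satisfies $A\le A_j\le A+\eta_j$. Any two Hermitian metrics on $X_{j+1}$ are comparable. So Proposition \ref{blowup} gives
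$$N_q(A,\eta_{j+1})\le N_q(A_j,\eta_{j+1})\lesssim N_q(A_j,\eta_j)\lesssim N_q(A,\eta_j).$$
Hence $N_q(A,\eta_s)\lesssim N_q(A,\eta_0)\lesssim N_q(A,\omega)$.

It remains to pass from $\eta:=\eta_s$ to $\beta$. Put $B:=A_s+\eta$ and $\tilde\eta:=C\eta+\ddc\psi$. The manifold $Z$ maps to $Y'$, so $\tilde\eta\ge\beta+\eta$ on $Z$ by \eqref{relative}. The function $\psi$ is bounded independently of $Z$. By Lemma \ref{cln} on $(X_s,\eta)$, for $i+b<k$,
$$\int_ZB^i\wedge\tilde\eta^{b+1}\wedge\eta^{k-i-b-1}\lesssim\int_ZB^i\wedge\tilde\eta^b\wedge\eta^{k-i-b}.$$
Therefore, for every $i\le q$,
$$\int_ZA^i\wedge\beta^{k-i}\le\int_ZB^i\wedge\tilde\eta^{k-i}\lesssim\int_ZB^i\wedge\eta^{k-i}\le N_q(A_s,\eta)\lesssim N_q(A,\eta).$$
This completes the proof.
\endproof

The next result lets us move from one time to the next. Its hypotheses are symmetric in the two factors, so it can be used in both directions.

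\begin{proposition}\label{transfer}
Let $(X',\omega')$ and $(X'',\omega'')$ be compact Hermitian manifolds of dimension $k$. Let $\Gamma\subset X'\times X''$ be an irreducible analytic set of dimension $k$ which projects onto both factors. There is a constant $C\ge1$ with the following property. If $Z$ maps onto $\Gamma$ and $A'$ is a form on $Z$ attached to $\omega'$, then on a modification of $Z$ there is a form $A''$ attached to $\omega''$ such that
$$A'\le CA''\qquad\text{and}\qquad N_q(A'',\omega'')\le C\,N_q(A',\omega').$$
\end{proposition}

\proof Apply Proposition \ref{genfinite}$(i)$ to the projection onto $X''$ of a desingularization of $\Gamma$. We obtain a smooth modification $Y$ of $\Gamma$, a smooth closed form $\theta$ on $Y$ and a constant $\delta>0$ such that $\delta\omega'\le\omega''+\theta$. Put
$$A'':=\delta A'+(\omega''+\theta-\delta\omega').$$
Then $A''\ge\delta A'$, and $A''-\omega''=\delta(A'-\omega')+\theta$ is closed.

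Let $\beta$ be a Hermitian metric on $Y$. We have $\omega''\lesssim\beta$ and $A''\lesssim A'+\beta$. Hence $N_q(A'',\omega'')\lesssim N_q(A',\beta)$. By Proposition \ref{genfinite}$(ii)$ applied to $Y\to X'$, the last number is $\lesssim N_q(A',\omega')$.
\endproof

\section{Dynamical degrees and entropy}\label{sec4}

Let $f$ be a dominant meromorphic self-map of $(X,\omega)$, with graph $\Gamma$. Let $h:X\dashrightarrow X'$ be a bimeromorphic map onto a compact Hermitian manifold $(X',\omega')$, and put $f':=h\circ f\circ h^{-1}$.

Given $n$, let $Z$ be a smooth modification of $X$ on which the maps $f^j$ and $h\circ f^j$ are holomorphic for $0\le j\le n$. Define on $Z$
$$\omega_j:=(f^j)^*\omega,\qquad\omega'_j:=(h\circ f^j)^*\omega'.$$
The pair $(f^j,f^{j+1})$ maps $Z$ onto $\Gamma$. So Proposition \ref{transfer} allows us to pass from $\omega_j$ to $\omega_{j+1}$, and back, with a constant independent of $j$ and $n$. Theorem \ref{th1} follows from the next two results.

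\begin{theorem}\label{degrees}
Let $q\le2$. Let $C$ be a constant for which Proposition \ref{transfer} holds for $\Gamma$ and for its transpose. Then, for every $h$,
$$d_{k-q}(f')\le C^{q+1}\qquad\text{and}\qquad d_q(f')\le C^{q+1}d_k(f).$$
\end{theorem}

\proof Start with the form $\omega'_0$, which is attached to itself. Apply Proposition \ref{transfer} once to the graph of $h^{-1}$, then $n$ times to $\Gamma$, and finally once to the graph of $h$. We obtain a form $A$ attached to $\omega'_n$ such that
$$\omega'_0\le C_hC^nA,\qquad N_q(A,\omega'_n)\le C_hC^n\int_Z(\omega'_0)^k,$$
where $C_h$ is independent of $n$. Hence
$$\int_Z(\omega'_0)^q\wedge(\omega'_n)^{k-q}\le(C_hC^n)^{q+1}\int_{X'}(\omega')^k.$$
This is the first inequality.

For the second one, start with $\omega'_n$ and go backwards, using the transpose of $\Gamma$. We get
$$\int_Z(\omega'_n)^q\wedge(\omega'_0)^{k-q}\le(C_hC^n)^{q+1}\int_Z(\omega'_n)^k.$$
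The last integral equals $d_k(f)^n\int_{X'}(\omega')^k$, since $d_k(f)$ is the topological degree of $f$ and of $f'$.
\endproof

Let $\Gamma_{[n]}\subset X^{n+1}$ be the closure of the set of orbits $(x,f(x),\dots,f^n(x))$, and put
$$\lov(f):=\limsup_{n\to\infty}\frac1n\log\vol(\Gamma_{[n]})=\limsup_{n\to\infty}\frac1n\log\int_Z(\omega_0+\dots+\omega_n)^k.$$
Gromov's inequality $h_t(f)\le\lov(f)$ holds on every compact Hermitian manifold, see \cite{Gromov,DS05,Vu}. It is also the case $v\equiv1$ of the counting argument in Proposition \ref{count} below.

\begin{theorem}\label{entropy}
Let $k\le4$. Let $C$ be the constant of Proposition \ref{transfer} for $\Gamma$ and $q=k$. Then, for every $h$,
$$h_t(f')\le\lov(f')\le(k+1)\log(2C).$$
\end{theorem}

\proof By Proposition \ref{genfinite}$(i)$, there are a smooth modification $Y$ of the graph of $h$, a smooth closed form $\theta$ on $Y$ and $\delta>0$ such that $\delta\omega'\le\omega+\theta$. Let $\beta$ be a Hermitian metric on $Y$ which is larger than $\omega$ and $\omega+\theta$. For a form $A$ attached to $\omega$ and $0<t\le1/2$, put
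$$\tilde A:=(1-t)A+t(\omega+\theta).$$
This form is attached to $\omega$. It satisfies $A\le2\tilde A$ and $t\delta\omega'\le\tilde A$. Moreover,
$$N_k(\tilde A,\omega)\le\int(A+\omega+t\beta)^k\le N_k(A,\omega)+2^kt\,N_k(A,\beta).$$
By Proposition \ref{genfinite}$(ii)$, we can fix $t$, depending only on $h$ and the metrics, so that $N_k(\tilde A,\omega)\le2N_k(A,\omega)$ for all $A$.

Now put $A_0:=\omega_0$. Given $A_j$ attached to $\omega_j$, define $\tilde A_j$ as above, using the map $Z\to Y$ induced by $(f^j,h\circ f^j)$. Let $A_{j+1}$ be the form attached to $\omega_{j+1}$ which Proposition \ref{transfer} associates with $\tilde A_j$. Then
$$t\delta\omega'_j\le\tilde A_j,\qquad\tilde A_j\le2C\tilde A_{j+1},\qquad N_k(\tilde A_{j+1},\omega_{j+1})\le2C\,N_k(\tilde A_j,\omega_j).$$
It follows that
$$\int_Z(\omega'_0+\dots+\omega'_n)^k\le\Big(\frac{(n+1)(2C)^n}{t\delta}\Big)^k\int_Z\tilde A_n^k\le C_h(n+1)^k(2C)^{(k+1)n},$$
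with $C_h$ independent of $n$. The result follows.
\endproof

\begin{remark}\rm
Condition \eqref{range} was used only to arrange \eqref{Gq}. Let $\mathscr G$ be the class, considered in \cite{Vu}, of manifolds having a metric all of whose powers are $\ddc$-closed. It contains all K\"ahler manifolds and all surfaces. For a blowup along a center in $\mathscr G$, and for its inverse, the proof of Proposition \ref{transfer} works for every $q$, with $Y$ the blown-up manifold. So $h_a(f)$ and $h_t(f)$ are finite in any dimension if $f$ is a composition of such maps, whatever the ambient manifold is.
\end{remark}

We turn to Theorem \ref{th2}. From now on $k$ is arbitrary. There is a composition $Y\to X$ of blowups, with smooth centers lying over $I$, on which $f$ becomes holomorphic. Apply \eqref{hatomega} at each stage, and let $\phi$ be the resulting positive combination of the functions $\log\rho$. After subtracting a constant, $\phi:X\to[-\infty,0]$ is continuous. It is smooth outside $I$ and satisfies
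\begin{equation}\label{phidist}
|\phi|\lesssim1+|\log\dist(\cdot,I)|.
\end{equation}
If $I$ is empty, we take $\phi=0$. The form $\omega+\ddc\phi$ extends to a Hermitian metric on $Y$. So $\phi$ is $\omega$-plurisubharmonic on $X$, and there is a constant $\lambda\ge2$ such that
$$f^*\omega\le\lambda(\omega+\ddc\phi)\quad\text{on }X\setminus I.$$
Put
$$\Phi_j:=\sum_{i<j}\lambda^{-i}\phi\circ f^i,\qquad G:=\lim_{j\to\infty}\Phi_j.$$
The function $G$ is defined on the set of points whose orbit avoids $I$, and takes values in $[-\infty,0]$. It is a Green-type series of the kind used in \cite{DTV}. By induction on $j$, we have on a dense open set
\begin{equation}\label{domination}
\omega_j\le\lambda^j(\omega_0+\ddc\Phi_j).
\end{equation}

\begin{proposition}\label{count}
For $K\ge1$ and $\epsilon>0$, there is a constant $C_{K,\epsilon}$ such that every $(n,\epsilon)$-separated subset of $\{G>-K\}$ has at most $C_{K,\epsilon}\,n^k\lambda^{kn}$ elements.
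\end{proposition}

\proof Put $u:=n^{-1}\sum_{j<n}\Phi_j$. Then $G\le u\le0$, and \eqref{domination} gives
$$\omega_0+\dots+\omega_{n-1}\le n\lambda^n(\omega_0+\ddc u).$$
On $Z$, the function $u$ is continuous with values in $[-\infty,0]$, and smooth where it is finite. Let $\chi$ be a smooth convex non-decreasing function, constant near $-\infty$, with $\chi(t)=t$ for $t\ge-3K$. Then $\chi(u)$ is smooth on $Z$ and bounded independently of $n$. The form $\alpha:=2\omega_0+\ddc\chi(u)$ satisfies $\alpha\ge\omega_0$. Applying Lemma \ref{cln} $k$ times, we obtain
\begin{equation}\label{upper}
\int_{\{u>-3K\}}(\omega_0+\dots+\omega_{n-1})^k\le(n\lambda^n)^k\int_Z\alpha^k\le C_K(n\lambda^n)^k.
\end{equation}

We now view $u$ as the restriction to $\Gamma_{[n-1]}$ of a function $\sum c_i\phi(x_i)$ on $X^n$, where $0\le c_i\le1$. Let $x$ be a point of the separated set. Using a fixed finite atlas of $X$, choose coordinates centered at each point $f^i(x)$, $0\le i<n$. Together they give coordinates $\zeta\in\C^{nk}$ on $X^n$, centered at the orbit of $x$. The Euclidean metric is comparable to the product metric, with constants independent of $n$. There is a constant $C_0$, also independent of $n$, such that $u+C_0\|\zeta\|^2$ is plurisubharmonic.

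Let $\mathbb B_x:=\{\|\zeta\|<r\}$. We choose $r>0$, independently of $n$, so small that $C_0r^2\le1$ and the balls $\mathbb B_x$ are pairwise disjoint. The function
$$v:=\max\big(u+C_0\|\zeta\|^2+2K,\ 0\big)$$
is continuous and plurisubharmonic on $\mathbb B_x$. It satisfies $v(0)\ge K$ and $v\le3K$, and it vanishes where $u\le-3K$. By the Lelong--Skoda monotonicity theorem \cite{Skoda}, applied to the positive plurisubharmonic current $v[\Gamma_{[n-1]}]$, the quantity
$$s^{-2k}\int_{\Gamma_{[n-1]}\cap\{\|\zeta\|<s\}}v\,d\vol$$
is non-decreasing in $s$. Its limit as $s\to0$ is at least $v(0)\pi^k/k!$. So the Euclidean volume of $\Gamma_{[n-1]}\cap\mathbb B_x\cap\{u>-3K\}$ is at least $\pi^kr^{2k}/(3\,k!)$. Summing over $x$ and comparing with \eqref{upper} gives the result.
\endproof

\begin{proof}[Proof of Theorem \ref{th2}]
We show that $\Lambda:=k\log\lambda$ works. By the ergodic decomposition, we can assume that $\mu$ is ergodic. By \eqref{loglog} and \eqref{phidist}, the function $\log^+|\phi|$ is $\mu$-integrable. Birkhoff's theorem then gives $i^{-1}\log^+|\phi\circ f^i|\to0$ almost everywhere. Since $\lambda>1$, it follows that $G>-\infty$ almost everywhere. Fix $K\ge1$ with $\mu\{G>-K\}>1/2$.

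The natural extension of $\mu$ is an ergodic measure for the shift on the compact metrizable space $X^{\mathbb Z}$, and it has the same entropy as $\mu$. By Katok's formula \cite[Th.~1.1]{Katok}, this entropy is the limit, as $\epsilon\to0$, of the exponential growth rate of the least number of Bowen balls of length $n$ and radius $\epsilon$ needed to cover a set of measure at least $1/2$.

Given $\epsilon$, there are $n_0$ and $\epsilon'>0$ such that two sequences lie in a common Bowen ball of this kind, centered at either of them, as soon as their coordinates of indices $-n_0,\dots,n+n_0-1$ are $\epsilon'$-close. The set of orbits $(x_i)$ with $G(x_{-n_0})>-K$ has measure larger than $1/2$. Take a maximal $(n+2n_0,\epsilon')$-separated family among their points $x_{-n_0}$. By Proposition \ref{count}, this set of orbits is covered by $O(n^k\lambda^{kn})$ Bowen balls. Hence $h_\mu(f)\le k\log\lambda$.
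\end{proof}

\end{document}
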